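# The Stošić formula via free fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Stošić formula of Khovanov, Lauda, Mackaay and Stošić decomposes $E^{(a)}F^{(b)}1_n$ explicitly in categorified quantum $\mathfrak{sl}_2$. We give a short proof over $\mathbb Z$ from the defining relations. Dotted cups and caps generate a Clifford algebra, and the double crossing is, up to sign, its vacuum projector. The formula is the resulting decomposition by occupation numbers.

## 1. Introduction

Let $\dot{\mathcal U}$ be Lauda's categorification of quantum $\mathfrak{sl}_2$, and put $m=n+a-b$. For $m\ge0$, ignoring grading shifts,
$$E^{(a)}F^{(b)}1_n\;\cong\;\bigoplus_i\big(F^{(b-i)}E^{(a-i)}1_n\big)^{\oplus\binom mi}.$$

**Previous work.** Over a field, the existence of such an isomorphism follows from Lauda's categorification theorem [L]. The main theorem of [KLMS], the Stošić formula, gives explicit inclusions and projections over $\mathbb Z$ (Theorem 5.6 there, with Corollary 5.4 and Theorem 5.9). Its proof has two parts.

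- Orthogonality is proved by reducing two families of ladder diagrams. This uses bubble slides, thick bubbles, two Central Element Lemmas, the Square Flop Lemma and the higher Grassmannian relations.
- Completeness, meaning that the idempotents sum to $1$, is deduced over $\mathbb Q$ from Lauda's theorem and then transferred to $\mathbb Z$.

Later work, such as [EQ], quotes the formula. Robert and Wagner [RW] prove its analogue for foams, using their evaluation formula and identities for Schur polynomials. I know of no other proof in $\dot{\mathcal U}$.

**What is new.** The theorem is that of [KLMS], with one sign corrected (§6.3). The proof is new and rests on two observations.

1. The Square Flop Lemma is a Clifford relation. Read this way, it implies the centrality that we need in one line. Inverting one power series then produces $m$ free fermions, and the Littlewood–Richardson sums in the formula are the minors of this change of basis.
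2. A cup loses a dot each time it passes a strand (Lemma 2). This identifies the vacuum projector of the fermions with the double crossing.

Orthogonality and completeness then follow together. We use no bubble slides, ladder reductions or higher Grassmannian relations. We also use no categorification theorem, basis theorem or 2-representation.

No lemma of [KLMS] is assumed. Lemma 1(b) is their Square Flop Lemma, and its reduction to a thin bigon follows their idea. Parts (b) and (c) of Lemma 3 also appear there, with different proofs. The operators $u_0,d_0$ below are the differentials of Rickard complexes [CR], and dotted versions are used in [CLS, HRW]. The relation between fermions and Schur functions is classical; see [KV] for a recent account in the setting of Grassmannians.

Section 2 gives the definitions and the statement, and Sections 3–5 give the proof. Section 6 translates to the pictures of [KLMS] and treats the companion decompositions.

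## 2. Definitions and statement

### 2.1 Symmetric functions

An *alphabet* $A$ is a sequence $h_1[A],h_2[A],\dots$ in a commutative ring, with $h_0=1$ and $h_r=0$ for $r<0$. Any symmetric function can be evaluated on it. The alphabets $A+B$ and $-A$ are defined by multiplying and inverting the series $\sum h_rz^r$. A ring element $x$ is the alphabet with $h_r[x]=x^r$.

Write $\pi_\alpha$ for a Schur function, $\alpha'$ for the conjugate partition, and $c^\kappa_{\alpha,\beta,\dots}$ for the coefficient of $\pi_\kappa$ in $\pi_\alpha\pi_\beta\cdots$. We use the following standard identities [M, Ch. I]:
$$\pi_{\kappa/\beta}=\det(h_{\kappa_q-\beta_r-q+r})_{q,r}=\sum_\theta c^\kappa_{\beta,\theta}\pi_\theta,$$
$$\pi_\theta[A+B]=\sum_{\mu,\rho}c^\theta_{\mu,\rho}\pi_\mu[A]\pi_\rho[B],\qquad \pi_\mu[-A]=(-1)^{|\mu|}\pi_{\mu'}[A].$$
If $K$ is a rectangle and $\alpha^c$ is the complement of $\alpha$ in $K$, then $c^K_{\alpha,\beta}=\delta_{\beta,\alpha^c}$.

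Let $\partial_jf=(f-f^*)/(x_j-x_{j+1})$, where $f^*$ is $f$ with $x_j$ and $x_{j+1}$ exchanged. In $a$ variables, with $\delta=(a-1,\dots,0)$ and $w_0$ the longest permutation, $\partial_{w_0}x^{\alpha+\delta}=\pi_\alpha$. Directly from the definitions,
$$h_r[x+B]=x\,h_{r-1}[x+B]+h_r[B],\qquad \partial_jh_r[x_{j+1}+B]=-h_{r-1}[x_j+x_{j+1}+B],\tag{1}$$
where in the second identity $B$ does not involve $x_j,x_{j+1}$.

### 2.2 The 2-category $\mathcal U$

We recall the definition from [L] and [KLMS, §3.2], working over $\mathbb Z$. The 1-morphisms are sums of words in $E$ (an upward strand) and $F$ (a downward strand). Regions carry integer weights, with $E1_\nu=1_{\nu+2}E$. The 2-morphisms are linear combinations of dotted diagrams up to planar isotopy.

We write $fg$ for $f$ on top of $g$, and $\otimes$ for juxtaposition. We omit grading shifts, and we omit identity strands when the position is clear. The notation for the basic diagrams is:

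- $x,y$ are the dots on $E,F$, and $\tau,\tau'$ are the crossings on $EE,FF$.
- $\eta_k:1\to EF$ and $\varepsilon_k:EF\to1$ are the cup and cap with $k\ge0$ dots. Likewise $\bar\eta_k,\bar\varepsilon_k$ are those for $FE$. We drop the index $0$.
- $t:FE\to EF$ and $\bar t:EF\to FE$ are the sideways rotations of $\tau$.

Upward strands are numbered from the left and downward strands from the right. The relations start with the nilHecke relations:
$$\tau_j^2=0,\qquad\tau_j\tau_{j+1}\tau_j=\tau_{j+1}\tau_j\tau_{j+1},\qquad x_j\tau_j-\tau_jx_{j+1}=1=\tau_jx_j-x_{j+1}\tau_j.$$
By rotation, $y_j,\tau'_j$ satisfy the same relations.

The bubbles in a region of weight $\nu$, including the "fake" ones, form an alphabet $Z$ with
$$\varepsilon_k\eta_l=h_{k+l+1-\nu}[Z],\qquad\bar\varepsilon_k\bar\eta_l=h_{k+l+1+\nu}[-Z].\tag{2}$$
This packages the bubble axioms and the infinite Grassmannian relation [L, Prop. 5.5]. The curl relations are
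$$(1\otimes\varepsilon)(\tau\otimes1)(1\otimes\eta)=-h_{-\nu}[x+Z]\quad\text{on }E1_\nu,\tag{3}$$
and the left curl on $1_\nu E$ equals $h_\nu[x-Z]$. Finally,
$$t\bar t=-1+\sum_{i+j+k=\nu-1}\eta_i\,h_j[-Z]\,\varepsilon_k\quad\text{on }EF1_\nu,\tag{4}$$
$$\bar tt=-1+\sum_{i+j+k=-\nu-1}\bar\eta_i\,h_j[Z]\,\bar\varepsilon_k\quad\text{on }FE1_\nu.\tag{5}$$

These relations have two evident symmetries [L, §5.6].

- The *flip* reverses vertical composition. It fixes $x,y,\tau,\tau'$, exchanges cups with caps, and exchanges $t$ with $\bar t$.
- The symmetry $\omega$ reverses orientations, negates weights, and multiplies each crossing by $-1$.

For a polynomial $f$, the nilHecke relations give $f\tau_j=\tau_jf^*+\partial_jf$ and $\tau_jf=f^*\tau_j+\partial_jf$. Hence
$$g\tau_j=0\ \Rightarrow\ gf\tau_j=g\,(\partial_jf),\qquad\quad\tau_jg=0\ \Rightarrow\ \tau_jfg=(\partial_jf)\,g.\tag{6}$$

For a word $w$ with $a$ letters $E$ and $b$ letters $F$, let $T_w:w\to E^aF^b$ be the composite of crossings $t$ that sorts $w$. Two ways of sorting differ only in the order of distant crossings, so $T_w$ is well defined. A crossing $\tau$ or $\tau'$ of adjacent equal letters slides through $T_w$, by the braid relation turned sideways. Let $\bar T_w$ be the flip of $T_w$. For $w=F^bE^a$ we write simply $T,\bar T$.

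### 2.3 Divided powers

Let $D_a=\tau_{w_0}$ on $E^a$. By (6), $D_afD_a=(\partial_{w_0}f)D_a$, so $e_a=x^\delta D_a$ is idempotent. Its image in the Karoubi envelope $\dot{\mathcal U}$ is $E^{(a)}$. Symmetric polynomials commute with $e_a$ and so act on $E^{(a)}$. The maps $p=e_a:E^a\to E^{(a)}$ and $s=D_a:E^{(a)}\to E^a$ satisfy
$$sp=D_a,\qquad pfs=\partial_{w_0}f,\qquad p\tau_j=0=\tau_js.$$
In particular $px^\delta s=1$, so $p$ is epic and $s$ is monic.

If $g\tau_j=0$ for all $j$, then $g=gx^\delta sp$ by (6), so $g$ factors uniquely through $p$. Dually, if $\tau_jg=0$ for all $j$, then $g$ factors uniquely through $s$.

Rotation by $180^\circ$ defines $F^{(b)}$. Its map $p$ is the rotated $s$, its map $s$ is the rotated $p$, and they have the same properties. On $E^aF^b$ and $F^bE^a$ we write $p$, $s$ and $D=sp$ for the tensor products of these maps. A morphism $f$ between products of divided powers is determined by the thin diagram $sfp$.

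Fix $n$. Put $V_{a,b}=E^{(a)}F^{(b)}1_n$, and $V_{a,b}=0$ if $a<0$ or $b<0$. Define
$$u_k:V_{a-1,b-1}\to V_{a,b},\qquad d_k:V_{a,b}\to V_{a-1,b-1},$$
$$\chi:F^{(b)}E^{(a)}1_n\to V_{a,b},\qquad\bar\chi:V_{a,b}\to F^{(b)}E^{(a)}1_n$$
by the factorizations
$$u_kp=p\,\eta_k,\qquad s\,d_k=\varepsilon_ks,\qquad\chi p=pT,\qquad\bar\chi p=p\bar T.$$
Here the cup and the cap sit between the $E$'s and the $F$'s. Since $DT=TD$, we also have $s\chi=Ts$.

On $V_{a,b}$ we have the alphabets $X=x_1+\dots+x_a$ and $Y=y_1+\dots+y_b$, and the bubble alphabet $Z$ of the middle region. Put
$$W=X+Y+Z.$$

### 2.4 The theorem

For a partition $\alpha$ with at most $i$ parts, put $j_q=\alpha_q+i-q$ and
$$U_\alpha=u_{j_i}\cdots u_{j_1},\qquad C_\alpha=d_{j_1}\cdots d_{j_i}.$$
In the pictures of [KLMS], these are the cup and cap of thickness $i$ labelled $\pi_\alpha$, joined to the two thick strands. The maps $\chi,\bar\chi$ are the thick sideways crossings. We check this in §6.1.

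Let $m=n+a-b$. Let $(i,\alpha)$ run over $(0,\emptyset)$ and all pairs with $1\le i\le\min(a,b,m)$ and $\alpha\subseteq K_i$. Here $K_i=((m-i)^i)$ and $K_0=\emptyset$. Define
$$\lambda^i_\alpha=U_\alpha\,\chi\ :\ F^{(b-i)}E^{(a-i)}1_n\to V_{a,b},$$
and, in the opposite direction,
$$\sigma^i_\alpha=(-1)^{ab+\frac{i(i+1)}2}\sum_{\beta,\gamma,\mu,\rho}(-1)^{|\mu|+|\rho|}\,c^{K_i}_{\alpha,\beta,\gamma,\mu,\rho}\ \bar\chi\ \pi_{\mu'}[X]\,\pi_\gamma[-Z]\,\pi_{\rho'}[Y]\ C_\beta.$$
The factor $\pi_\gamma[-Z]$ is the Jacobi–Trudi determinant of counterclockwise bubbles.

**Theorem (Stošić formula).** *For all $a,b\ge0$ and $n\in\mathbb Z$,*
$$\sum_{i,\alpha}\lambda^i_\alpha\sigma^i_\alpha=1_{V_{a,b}}.$$
*If $m\ge0$, then also $\sigma^j_\beta\lambda^i_\alpha=\delta_{ij}\delta_{\alpha\beta}$. In that case these maps give an isomorphism*
$$E^{(a)}F^{(b)}1_n\cong\bigoplus_{i,\alpha}F^{(b-i)}E^{(a-i)}1_n\{2|\alpha|-i(m-i)\}.$$
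*This holds over $\mathbb Z$, and hence over every commutative ring.*

By the identities of §2.1, the sum over $\gamma,\mu,\rho$ is $\sum_\theta c^{\alpha^c}_{\beta,\theta}\pi_\theta[-W]$. So
$$\sigma^i_\alpha=(-1)^{ab+\frac{i(i+1)}2}\ \bar\chi\sum_\beta\pi_{\alpha^c/\beta}[-W]\,C_\beta.\tag{7}$$

## 3. The Clifford relations

The maps $u_k,d_k$ preserve $a-b$, and therefore preserve $m$ and $(-1)^{a+b}$. We regard them, and the $h_r[W]$, as operators on the family of all $V_{a,b}$ with $a-b$ fixed.

**Lemma 1.** *Let $k,l\ge0$.*

*(a) $u_k^2=0=u_ku_l+u_lu_k$ and $d_k^2=0=d_kd_l+d_ld_k$.*

*(b) $d_ku_l+u_ld_k=(-1)^{a+b}\,h_{k+l+1-m}[W]$.*

*(c) $h_r[W]$ commutes with $u_k$ and $d_k$ if $r\ge k+1-m$. In particular, if $k<m$, it does so for all $r$.*

*Proof.* (a) We have $u_ku_lp=p\,x_{a-1}^lx_a^k\,\eta\eta$, where $\eta\eta$ is a pair of nested cups. A crossing $\tau_{a-1}$ slides around these cups and becomes $\tau'_{b-1}$, which $p$ kills. So by (6), for every polynomial $f(x_{a-1},x_a)$,
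$$0=p\,f\tau_{a-1}\,\eta\eta=p\,(\partial_{a-1}f)\,\eta\eta.$$
Every symmetric $g(x_{a-1},x_a)$ equals $\partial_{a-1}(x_{a-1}g)$. Hence $Dg\,\eta\eta=0$, which gives the relations for $u$. The flipped identity $\varepsilon\varepsilon\,gD=0$ gives those for $d$.

(b) Let $\nu=n-2b$ be the weight of the middle region, so that $m=\nu+a+b$. Write $G^{a,b}_{k,l}$ for the left side of (b) on $V_{a,b}$. For $a,b\le1$ the claim reads
$$\begin{aligned}
G^{0,0}_{k,l}&=\varepsilon_k\eta_l&&=h_{k+l+1-\nu}[Z],\\
G^{1,0}_{k,l}&=\varepsilon_k\tau\eta_l&&=-h_{k+l-\nu}[x+Z],\\
G^{0,1}_{k,l}&=\varepsilon_k\tau'\eta_l&&=-h_{k+l-\nu}[y+Z],\\
G^{1,1}_{k,l}&=\varepsilon_k\tau\tau'\eta_l+\eta_l\varepsilon_k&&=h_{k+l-1-\nu}[x+y+Z].
\end{aligned}\tag{8}$$
The first line is (2), and the third is the second rotated by $180^\circ$.

For $k=l=0$, the second line is (3), and the fourth is (5) rotated by $90^\circ$. Indeed, this rotation takes $\bar tt$ to $\varepsilon\tau\tau'\eta$, the identity to $\eta\varepsilon$, and the sum to $\sum x^ih_j[Z]y^k$.

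For $b\in\{0,1\}$, sliding one dot through $\tau$ gives
$$G^{1,b}_{k,l+1}=x\,G^{1,b}_{k,l}-G^{0,b}_{k,l},\qquad G^{1,b}_{k+1,l}=G^{1,b}_{k,l}\,x-G^{0,b}_{k,l}.$$
By (1), the right sides of (8) satisfy the same recursions. This proves the second line, hence the third, and then the fourth.

Now let $a,b\ge1$, and put $R=(\tau_1\cdots\tau_{a-1})(\tau'_1\cdots\tau'_{b-1})$. Since $D_a=\tau_1\cdots\tau_{a-1}D_{a-1}$, the map $u_l$ into $V_{a,b}$ satisfies $su_lp=D\eta_l=R\eta_lsp$. Thus $su_l=R\eta_ls$. Likewise the map $u_l$ out of $V_{a,b}$ satisfies $su_l=R\tau_a\tau'_b\eta_ls$. Therefore
$$s\,G^{a,b}_{k,l}=R\,(\varepsilon_k\tau_a\tau'_b\eta_l+\eta_l\varepsilon_k)\,s=R\ h_{k+l-1-\nu}[x_a+y_b+Z]\ s.$$
By (6) and (1), each of the $a+b-2$ crossings in $R$ adds one variable to the alphabet, lowers the index by one, and changes the sign. The result is $(-1)^{a+b}h_{k+l+1-m}[W]\,s$, as required.

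If $b=0<a$, then $u_ld_k=0$ and the primed crossings are absent. The same computation applies with the second line of (8). If $a=0<b$, use the third line.

(c) An element with square zero commutes with its anticommutator with any other element. So $d_k$ commutes with $d_ku_l+u_ld_k$, and $u_k$ commutes with $d_lu_k+u_kd_l$. Take $l=r-k-1+m$ and use (b). ∎

## 4. The sideways crossing

The next lemma says that a cup loses a dot for each strand it has to pass on its way to the middle.

**Lemma 2.** *Let $r\in\mathbb Z$. Let $g$ be a morphism out of $E^aF^b1_n$ with $g\tau_j=g\tau'_j=0$ for all $j$, and $g\eta_k=0$ for $0\le k<r$. Let $w=w_1\,EF\,w_2$ be a word with $a$ letters $E$ and $b$ letters $F$, and put*
$$\Delta=\#\{F\text{'s in }w_1\}+\#\{E\text{'s in }w_2\}.$$
*Then $gT_w\eta_k=0$ for $0\le k<r+\Delta$, where the cup creates the displayed $EF$.*

*Proof.* We use induction on $\Delta$. Sorting $w_1$ and $w_2$ commutes with the cup, so we may assume that both are sorted. If $\Delta=0$, the claim is the hypothesis. Otherwise $w_2$ begins with $E$ or $w_1$ ends with $F$.

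Suppose $w_2=Ew_3$, and put $w'=w_1E\,EF\,w_3$. By isotopy,
$$(1\otimes t)(\eta_k\otimes1)=(x_1^k\tau\otimes1)(1\otimes\eta)\ :\ E\to EEF.$$
Crossings slide through $T_{w'}$, so $gT_{w'}\tau=0$. By (6),
$$gT_w\eta_k=\sum_{i+j=k-1}gT_{w'}\,(x^i\otimes\eta_j).$$
Every term vanishes by induction, because $j<r+\Delta-1$.

If $w_1$ ends with $F$, argue in the same way from $(t\otimes1)(1\otimes\eta_k)=(1\otimes y_1^k\tau')(\eta\otimes1)$. ∎

**Lemma 3.**

*(a) If $g$ is a morphism out of $V_{a,b}$ with $gu_k=0$ for $0\le k<m$, then $g\chi\bar\chi=(-1)^{ab}g$.*

*(b) If $m\ge0$, then $\bar\chi\chi=(-1)^{ab}$.*

*(c) If $0\le k<m$, then $\bar\chi u_k=0$ and $d_k\chi=0$.*

*Proof.* (a) Lemma 2 applies to $gp$ with $r=m$. Let $w=w_1EFw_2$ and $\tilde w=w_1FEw_2$, so that $T_{\tilde w}\bar T_{\tilde w}=T_w\,t\bar t\,\bar T_w$. The weight just to the left of $w_2$ is
$$\nu=n-2(b-1)+2\Delta\ \le\ m+\Delta,$$
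where the inequality holds because $\Delta\le a+b-2$.

Expand $t\bar t$ by (4). Every cup that occurs has fewer than $\nu$ dots, so $gpT_w$ kills it by Lemma 2. Hence
$$gp\,T_{\tilde w}\bar T_{\tilde w}=-gp\,T_w\bar T_w.$$
It takes $ab$ such steps to get from $F^bE^a$ to $E^aF^b$. Thus $g\chi\bar\chi p=gpT\bar T=(-1)^{ab}gp$.

(b) For $m\le0$, part (a) applies to $g=1$ and gives $DT\bar T=(-1)^{ab}D$. Apply $\omega$ to this identity for the triple $(b,a,-n)$. We get $D\bar TT=(-1)^{ab}D$ for $m\ge0$, which is (b).

(c) We may assume $a,b\ge1$. The diagram $\bar T$ first applies $\bar t$ to the two middle strands. It then moves all the $F$'s to the left in the word $E^{a-1}\,FE\,F^{b-1}$.

Put $\nu=n-2(b-1)$. The diagram $\bar t\eta_k$ is the cup $\bar\eta$ with a dotted curl on its upward leg. By the second line of (8),
$$\bar t\,\eta_k=-\sum_{0\le j\le k-\nu}\bar\eta_j\,h_{k-\nu-j}[Z].$$
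Here $j<m-\nu=a+b-2$. Apply the $\omega$-image of Lemma 2 with $g=D$, $r=0$ and $\Delta=a+b-2$. It gives $D\bar T\eta_k=0$, and the flip gives $\varepsilon_kTD=0$. These are the identities $s\bar\chi u_kp=0$ and $sd_k\chi p=0$. ∎

## 5. Proof of the theorem

If $m\le0$, only $i=0$ occurs. The theorem is then Lemma 3(a) with $g=1$, together with Lemma 3(b) when $m=0$. So let $m>0$. From now on the indices of $u$, $d$ and $v$ lie in $\{0,\dots,m-1\}$.

**Step 1: free fermions.** By Lemma 1(c), all symmetric functions of $W$ commute with the $u_k$ and $d_k$. Put
$$v_j=(-1)^{a+b}\sum_{k=0}^{m-1}h_{m-1-j-k}[-W]\,d_k.$$
By Lemma 1(a), the $v_j$ anticommute and have square zero. By Lemma 1(b),
$$v_ju_l+u_lv_j=\sum_kh_{m-1-j-k}[-W]\,h_{k+l+1-m}[W]=h_{l-j}[W-W]=\delta_{jl}.$$
These are the canonical anticommutation relations. They imply that the $N_j=u_jv_j$ are commuting idempotents, and that $N_j$ commutes with $u_l$ and $v_l$ for $l\ne j$. The *vacuum projector*
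$$P=\prod_j(1-N_j)=\prod_jv_ju_j$$
satisfies $Pu_j=0=v_jP$.

For $I=\{j_1>\dots>j_i\}$, put $u_I=u_{j_i}\cdots u_{j_1}$ and $v_I=v_{j_1}\cdots v_{j_i}$. Then
$$\sum_Iu_IPv_I=1,\qquad Pv_Ju_IP=\delta_{IJ}P.\tag{9}$$
The first identity holds because $u_IPv_I=\prod_{j\in I}N_j\prod_{j\notin I}(1-N_j)$. For the second, a factor whose index lies in only one of $I,J$ can be anticommuted to the copy of $P$ that kills it. If $I=J$, then $v_Iu_I=\prod_{j\in I}(1-N_j)$.

**Step 2: the vacuum.** Lemma 3(c) gives $P\chi=\chi$ and $\bar\chi P=\bar\chi$. Lemma 3(a) with $g=P$ gives $P\chi\bar\chi=(-1)^{ab}P$. Hence
$$P=(-1)^{ab}\chi\bar\chi\quad\text{on every }V_{a,b}.$$
For $|I|=i\le\min(a,b)$, put
$$\lambda_I=u_I\chi,\qquad\sigma_I=(-1)^{(a-i)(b-i)}\bar\chi v_I.$$
For larger $I$, the map $v_I$ vanishes on $V_{a,b}$. So (9) and Lemma 3(b) give
$$\sum_I\lambda_I\sigma_I=1_{V_{a,b}},\qquad\sigma_J\lambda_I=\delta_{IJ}.$$

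**Step 3: the coefficients.** The rule $j_q=\alpha_q+i-q$ matches the $i$-element sets $I$ with the partitions $\alpha\subseteq K_i$. By definition, $\lambda_I=\lambda^i_\alpha$. Since the $d_k$ anticommute and have square zero,
$$v_I=(-1)^{i(a+b)}\sum_{k_1>\dots>k_i}\det\big(h_{m-1-j_q-k_r}[-W]\big)_{q,r}\ d_{k_1}\cdots d_{k_i}.$$
Write $k_r=\beta_r+i-r$, and note that $m-1-j_{i+1-q}=\alpha^c_q+i-q$. After reversing the order of its rows, the determinant is the Jacobi–Trudi determinant of $\alpha^c/\beta$. Thus
$$v_I=(-1)^{i(a+b)+\binom i2}\sum_\beta\pi_{\alpha^c/\beta}[-W]\,C_\beta.$$
Since $(a-i)(b-i)+i(a+b)+\binom i2\equiv ab+\frac{i(i+1)}2\pmod 2$, comparison with (7) gives $\sigma_I=\sigma^i_\alpha$.

**Degrees.** The divided powers are shifted so that $p$ and $s$ on $a$ strands have degree $-\binom a2$. The crossing $t$ has degree $0$, and $\eta_k$ in weight $\nu$ has degree $2k+1-\nu$. So $\deg\chi=0$ and $\deg u_k=2k+1-m$. This gives $\deg\lambda^i_\alpha=2|\alpha|-i(m-i)$, the stated shift. ∎

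## 6. Comparison with [KLMS] and companion formulas

### 6.1 The pictures

In [KLMS], the merge $E^{(a)}E^{(b)}\to E^{(a+b)}$ is $e_{a+b}$. The split is $(e_a\otimes e_b)\tau_{a,b}$, where $\tau_{a,b}$ crosses the two bundles of strands. By (6) and the identity $(D_a\otimes D_b)\tau_{a,b}=D_{a+b}$,
$$\mathrm{merge}\circ(p\otimes p)=p,\qquad(s\otimes s)\circ\mathrm{split}=s.$$
By rotation, the same holds for $F$.

A thick cup consists of $i$ nested cups carrying $e_i$. Label it by $\pi_\alpha=p\,x^{\alpha+\delta}s$, and slide $s$ around the cup, where it becomes $p$. After merging the legs into the two thick strands, we get a map $U$ with $Up=p\,\eta_{j_i}\cdots\eta_{j_1}$. Hence $U=U_\alpha$. Sliding $p$ around a thick cap gives $C_\alpha$ in the same way.

The thick crossing is $\mathrm{split}\circ\mathrm{merge}$. Attaching $p$ and $s$ to its four ends gives $D_{a+b}=(D_a\otimes D_b)\tau_{a,b}$. Turned sideways, this is $DT=s\chi p$ or $D\bar T=s\bar\chi p$.

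### 6.2 The decomposition of $F^{(b)}E^{(a)}1_n$

Apply $\omega$ to the theorem for $(b,a,-n)$. Since $\omega(D_a)=(-1)^{\binom a2}D_a$, the factorization property identifies $\omega(E^{(a)})$ with $F^{(a)}$, and $\omega(F^{(a)})$ with $E^{(a)}$, so that $\omega(s)=s$ and $\omega(p)=(-1)^{\binom a2}p$.

Then $\omega$ takes $d_k$ to its oppositely oriented version, and $u_k$ to $(-1)^{a+b}$ times its oppositely oriented version. Two further signs occur in both $\lambda$ and $\sigma$, and so cancel. One is $(-1)^{(a-i)(b-i)}$, from the sideways crossing. The other is $(-1)^{\binom i2}$, because the arcs of a thick cup or cap are now numbered from the inside out.

So the theorem holds for $F^{(b)}E^{(a)}1_n$ with all orientations reversed, with $m$ replaced by $b-a-n$, and with an extra factor $(-1)^{i(a+b)}$ in $\sigma^i_\alpha$. This gives Corollary 5.8 and the second half of Theorem 5.9 of [KLMS].

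### 6.3 Thick bubbles and a sign

In [KLMS] the bubble factor in $\sigma^i_\alpha$ is drawn as a bubble of thickness $i$ labelled $\pi^\spadesuit_\gamma$. We evaluate it.

A clockwise such bubble in weight $n$ is $C_\emptyset U_\beta$ on $V_{0,0}$, where $\beta_q=\gamma_q+n-i$, provided that $\beta$ is a partition. Otherwise it is defined to be $(-1)^{\binom i2}\pi_\gamma[Z]$. It has this value in the first case too. Indeed, for $j_1>\dots>j_i$, parts (b) and (c) of Lemma 1 give, on $V_{0,0}$,
$$d_k\,u_{j_1}\cdots u_{j_i}=\sum_q(-1)^{q-1}u_{j_1}\cdots\widehat{u_{j_q}}\cdots u_{j_i}\ h_{k+j_q+1-n}[Z].$$
Take $j_q=\gamma_q+n-q$ and iterate for $k=0,\dots,i-1$. This is the Laplace expansion of $\det(h_{\gamma_q-q+r}[Z])=\pi_\gamma[Z]$. Reversing the order of the $u$'s contributes $(-1)^{\binom i2}$. By $\omega$, the counterclockwise thick bubble is $(-1)^{\binom i2}\pi_\gamma[-Z]$.

The formula printed in the arXiv version of [KLMS] has this thick bubble where we have $\pi_\gamma[-Z]$. Its $i$-th term therefore differs from ours by $(-1)^{\binom i2}$, and this factor should be removed. To see this, take $a=b=n=i=2$. Then $\lambda^2_\emptyset=U_\emptyset$, and $C_\emptyset U_\emptyset=-1$, in agreement with [KLMS, §4.5]. So $\sigma^2_\emptyset$ must be $-C_\emptyset$, as in (7), whereas the printed formula gives $+C_\emptyset$.

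### 6.4 The decomposition of $E^{(a)}E^{(b)}$

The other decomposition in [KLMS], Theorem 5.1, is classical Schubert duality. We include the argument for completeness. It says that the maps
$$(\pi_\alpha\otimes1)\circ\mathrm{split}\qquad\text{and}\qquad(-1)^{|\hat\alpha|}\,\mathrm{merge}\circ(1\otimes\pi_{\hat\alpha}),$$
for $\alpha\subseteq(b^a)$ and $\hat\alpha=(\alpha^c)'$, are the components of inverse isomorphisms between $\bigoplus_\alpha E^{(a+b)}$ and $E^{(a)}E^{(b)}$.

These are identities in the nilHecke ring, so they can be checked in its faithful representation on $S=\mathbb Z[x_1,\dots,x_{a+b}]$. There the split is the inclusion $S^{\mathfrak S_{a+b}}\subset S^{\mathfrak S_a\times\mathfrak S_b}$. The merge sends $\pi_\alpha\otimes\pi_{\hat\beta}$ to $\partial_{w_0}(x^{\alpha+\delta}\otimes x^{\hat\beta+\delta})$.

The exponents of this monomial lie in $\{0,\dots,a+b-1\}$, and they are distinct exactly when $\alpha=\beta$ [M, I.(1.7)]. In that case sorting them takes $|\hat\alpha|$ transpositions. So the value is $(-1)^{|\hat\alpha|}\delta_{\alpha\beta}$, and one composite is the identity. Both modules are free of rank $\binom{a+b}a$ over $S^{\mathfrak S_{a+b}}$, so the other composite is the identity too.

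These decompositions are the ones used in [KLMS, §5.3] to extend Lauda's computation of the Grothendieck ring from fields to $\mathbb Z$. That deduction is unchanged.

## References

- [CLS] S. Cautis, A. D. Lauda, J. Sussan, *Curved Rickard complexes and link homologies*, arXiv:1901.08195.
- [CR] J. Chuang, R. Rouquier, *Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification*, Ann. of Math. 167 (2008).
- [EQ] B. Elias, Y. Qi, *A categorification of quantum sl(2) at prime roots of unity*, arXiv:1503.05114.
- [HRW] M. Hogancamp, D. E. V. Rose, P. Wedrich, *A skein relation for singular Soergel bimodules*, arXiv:2107.08117.
- [KLMS] M. Khovanov, A. D. Lauda, M. Mackaay, M. Stošić, *Extended graphical calculus for categorified quantum sl(2)*, Mem. Amer. Math. Soc. 219 (2012). Numbering follows arXiv:1006.2866.
- [KV] C. Korff, M. Vasilev, *Equivariant quantum cohomology of Grassmannians via the Clifford algebra*, arXiv:2606.06352.
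- [L] A. D. Lauda, *A categorification of quantum sl(2)*, Adv. Math. 225 (2010); arXiv:0803.3652.
- [M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.
- [RW] L.-H. Robert, E. Wagner, *A closed formula for the evaluation of $\mathfrak{sl}_N$-foams*, arXiv:1702.04140.
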